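\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Le}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\ol}{\overline}
\newcommand{\wlim}{\lim\nolimits_\omega}

\begin{document}

\title[Uniform Tits Alternative for Analytic 4-manifolds]{Uniform Tits Alternative for Closed Real Analytic 4-manifolds of Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \emph{Mathematics Subject Classification.} Primary 53C20, 20F67; Secondary 20F65.}

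\thanks{\emph{Key words and phrases.} Uniform Tits alternative, rank one isometry, nonpositive curvature, asymptotic cone, random walk.}

\begin{abstract}
Let $M$ be a closed real analytic $4$-manifold of nonpositive sectional curvature. We show that there is an integer $N$ such that every subset of $\pi_1(M)$ either generates a virtually abelian group or admits two words of length at most $N$ that generate a free group of rank two. When $M$ has rank one and the subset generates a nonelementary group, the free group can be chosen so that all its nontrivial elements are rank one isometries.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with free subgroups in the fundamental groups of closed real analytic $4$-manifolds of nonpositive curvature. A group $\Gamma$ acting properly and cocompactly on a Hadamard space satisfies the \emph{Tits alternative} if each of its subgroups is virtually abelian or contains a free group of rank two. We consider the stronger question of whether the free group can be found within a bounded number of steps. A \emph{word in $S$} will mean a product of elements of $S\cup S^{-1}$.

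\vspace{3mm}

\noindent
\emph{Uniform Tits Alternative.} Is there an integer $N$ such that, whenever $S\subset \Gamma$ generates a group that is not virtually abelian, some two words in $S$ of length at most $N$ generate a free group of rank two?

\vspace{3mm}

The answer is yes when $\Gamma$ is linear, by work of E. Breuillard (\cite{Br}, following \cite{BG}). Uniform results are also known for hyperbolic groups (\cite{Ko}, \cite{BF}) and in pinched negative curvature (\cite{DKL}). For general Hadamard spaces even the ordinary Tits alternative is open. It has been established for $2$-dimensional complexes (\cite{OP}) and studied for visibility spaces (\cite{JW}). For geodesically complete spaces without $3$-flats, S. Stadler (\cite{St}) proved the dichotomy for the cocompact group itself.

The closest earlier work is that of X. Xie (\cite{X}). Let $M=X/\Gamma$ be a closed real analytic $4$-manifold of nonpositive curvature and rank one. By a theorem of V. Schroeder (\cite{S}), the maximal higher rank submanifolds of $X$ are flats and \emph{walls}. A wall is a product $Q\times \R$ with $Q$ a nonflat surface, and the angle between the $\R$-factors of two intersecting walls is called a singular angle. Xie proved the ordinary Tits alternative for $\Gamma$ under either of two assumptions: that the walls form no cycle, or that all singular angles are equal and larger than $2\pi/5$. We remove these assumptions and make the conclusion uniform.

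\vspace{3mm}

\noindent
{\bf Theorem \ref{uniform}.}
\emph{Let $M$ be a closed real analytic $4$-manifold of nonpositive sectional curvature. There is an integer $N=N(M)$ such that for every $S\subset \pi_1(M)$, either $\langle S\rangle$ is virtually abelian or two words in $S$ of length at most $N$ generate a free group of rank two.}

\vspace{3mm}

In particular, the subgroups that are not virtually abelian have exponential growth rate at least $3^{1/N}$ with respect to every finite generating set.

Theorem \ref{uniform} is deduced from a more precise result. Call a subgroup of $\Gamma$ \emph{elementary} if it is cyclic or if a finite index subgroup preserves a maximal higher rank submanifold. In the second case it contains no rank one isometry. Thus the hypothesis of the next theorem is necessary.

\vspace{3mm}

\noindent
{\bf Theorem \ref{short}.}
\emph{Suppose in addition that $M$ has rank one. There is an integer $N=N(M)$ such that, whenever $S\subset\pi_1(M)$ generates a nonelementary group, two words in $S$ of length at most $N$ generate a free group of rank two all of whose nontrivial elements are rank one isometries.}

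\vspace{3mm}

This is an analogue of J. Mangahas' theorem (\cite{M}) on short pseudo-Anosov elements in subgroups of mapping class groups. Our proof does not compute $N$. It relies on Schroeder's theorem, and we do not obtain the corresponding statements for smooth metrics or in higher dimensions.

We argue by contradiction, using the rescaling method of Bestvina and Paulin. A sequence of counterexamples gives an action of a free group on a limit space. A Margulis type lemma and a theorem of H. Izeki (\cite{I}) show that the random walk on this space has positive drift, so long random words are almost geodesic. If such words attract nearby geodesics with a definite probability, two of them generate the required free group. Otherwise they bound flat strips in an asymptotic cone. We show that they must then spend a definite time near a single higher rank submanifold. By the independence of the past and the future of the walk, this submanifold can be chosen in advance, and a maximum principle shows that it has a finite orbit.

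Flat strips are controlled by mapping them to the incidence graph of the walls. This graph appears in \cite{X}. The study of almost flat regions through the walls that they meet goes back to C. Hummel and V. Schroeder (\cite{HS}).

Section \ref{pre} contains background and a criterion for rank one isometries. Section \ref{elem} treats elementary subgroups. In Section \ref{cones} we study walls in asymptotic cones, and in Section \ref{marg} we prove the Margulis type lemma. The two theorems are proved in Section \ref{proofs}.

\section{Preliminaries}\label{pre}

General references for this section are \cite{B} and \cite{BH}. Segments and lines are always geodesic.

\subsection{Hadamard Spaces and Asymptotic Cones}\label{conv}

We shall use the following form of the flat strip theorem. If a segment in a Hadamard space has constant distance from a closed convex set, then the perpendiculars from the segment to that set fill a flat rectangle, which is degenerate when the distance is zero.

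Let $X$ be a Hadamard manifold with a cocompact isometry group. Choose a nonprincipal ultrafilter on a countable index set, base points $o_j\in X$, and numbers $L_j$ tending to infinity along the ultrafilter. The ultralimit $X_\infty$ of $(X,d/L_j,o_j)$ is an \emph{asymptotic cone} of $X$. It is a Hadamard space, and its segments are limits of segments of $X$. A sequence $A=(A_j)$ of convex sets has a closed convex limit $A_\infty$, possibly empty.

When working with a cone we suppress the index $j$. Assertions about sequences are meant for almost all $j$, and $o(1)$ and $o(L)$ refer to limits along the ultrafilter. An estimate that holds for every sequence of choices holds uniformly over the choices, since one may choose a violation for each $j$ where there is one.

A Hadamard space has \emph{finite telescopic dimension} if the geometric dimensions of its asymptotic cones are bounded. The cones of $X$ have dimension at most $\dim X$ by \cite[Theorem C]{K}, and a cone of a cone of $X$ is again a cone of $X$. Hence $X$ and all its cones have finite telescopic dimension.

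Let a group $\Phi$ act isometrically on a Hadamard space $Y$, and let $\mu$ be a symmetric probability measure on $\Phi$ whose support is finite and generates $\Phi$. Let $w_k$ be the product of $k$ independent elements with law $\mu$. By the subadditive ergodic theorem, $d(o,w_ko)/k$ converges in probability to a constant, the \emph{drift}.

\begin{Th}[\cite{I}]\label{izeki}
Suppose $Y$ has finite telescopic dimension and the drift is zero. Then $\Phi$ fixes a point of $\partial_\infty Y$ or preserves a flat of $Y$, possibly of dimension zero.
\end{Th}

\subsection{Real Analytic 4-manifolds}\label{real}

Except in Section \ref{last}, $M=X/\Gamma$ denotes a closed real analytic $4$-manifold of nonpositive curvature and \emph{rank one}. The latter means that some line of $X$ lies in no $2$-flat.

A \emph{higher rank submanifold} of $X$ is a complete totally geodesic submanifold of dimension at least two in which every line lies in a $2$-flat. Let $\cM$ be the set of maximal ones and $|\cM|\subset X$ their union. Analyticity has two standard consequences. The parallel set of a line is a complete totally geodesic submanifold. Also, a nondegenerate flat rectangle is contained in a $2$-flat, and hence in $|\cM|$.

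\begin{Th}[\cite{S}; see also {\cite[Section 2.3]{X}}]\label{schroeder}
\ \newline
\emph{(i)} Each member of $\cM$ is a $2$-flat, a $3$-flat, or a product $Q\times\R$ with $Q$ a nonflat Hadamard surface.\newline
\emph{(ii)} There are finitely many $\Gamma$-orbits in $\cM$, and the stabilizer of each member acts cocompactly on it.\newline
\emph{(iii)} If two distinct members meet, then either both are $2$-flats and they meet in a point, or both have the form $Q\times\R$ and they meet in a $2$-flat. In the second case this flat has the form $c\times \R$ in each of them, with $c$ a line of $Q$.\newline
\emph{(iv)} No three distinct $3$-dimensional members have a common point.
\end{Th}

By (ii), $\cM$ is locally finite. The members $Q\times\R$ are the \emph{walls}, and the others are the \emph{flat members}. The lines $\{q\}\times\R$ are the \emph{fibers} of the wall. Two distinct walls are \emph{adjacent} if they meet, and their intersection is a \emph{corner}. The \emph{incidence graph} $G$ has a vertex for each wall and an edge for each corner. Manifolds with corners in this sense were constructed in \cite{AS}.

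\begin{Prop}[\cite{HS}; see also {\cite[Section 2.3]{X}}]\label{girth}
The graph $G$ has no cycle of length $3$ or $4$.
\end{Prop}

Each surface $Q$ is nonflat and has a cocompact isometry group, so it is Gromov hyperbolic. Only finitely many of them occur up to isometry.

\begin{Le}\label{constants}
\emph{(i)} There is $\alpha_0>0$ such that, in every corner, the fibers of the two walls make an angle at least $\alpha_0$.\newline
\emph{(ii)} For each $R$ there is $D$ such that, if $c\times\R$ and $c'\times\R$ are distinct corners of a wall, then the part of $c$ within distance $R$ of $c'$ has length at most $D$.\newline
\emph{(iii)} There is $\rho>0$ such that, for every $x\in X$, the members of $\cM$ at distance less than $\rho$ from $x$ have a common point within distance $1$ of $x$.
\end{Le}

\begin{proof}
(i) If the fibers were parallel, their parallel set would contain both walls and so would be all of $X$. This is impossible in rank one. There are finitely many corners modulo $\Gamma$.

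(ii) Otherwise, move the midpoints of longer and longer overlaps into a compact set by elements of $\Gamma$. By local finiteness we find two distinct parallel lines $c,c'$ in some $Q$. Then $Q$ contains a flat strip, and it is flat by analyticity.

(iii) Each point is the center of a ball of radius less than $1$ that meets only the members through that point. Take a Lebesgue number of a $\Gamma$-invariant cover by such balls.
\end{proof}

We write $N(V)$ for the open $\rho$-neighborhood of $V\in\cM$, and $\cN$ for the union of the $N(W)$ over all walls $W$. If $V$ is a flat member, then $N(V)$ is disjoint from $\cN$.

\subsection{Rank One Isometries and Free Groups}

Every nontrivial element of $\Gamma$ translates a line, called an axis. The element has \emph{rank one} if no axis bounds a flat half plane.

\begin{Def}
Let $r>0$ and $0<\delta<1$. A triple $(x,p,y)$ of points of $X$ is \emph{$(r,\delta)$-rigid} if every segment from $\ol B(x,r)$ to $\ol B(y,r)$ meets $\ol B(p,(1-\delta)r)$.
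\end{Def}

\begin{Le}\label{rigid}
Let $(q_i)_{i\in\Z}$ be points with $d(q_i,q_{i+1})\ge 3r$ such that each triple $(q_{i-1},q_i,q_{i+1})$ is $(r,\delta)$-rigid. If $\gamma\in\Gamma$ satisfies $\gamma q_i=q_{i+p}$ for all $i$ and some $p\ge1$, then $\gamma$ is nontrivial and has rank one.
\end{Le}

\begin{proof}
Fix $i<i'$. Among the polygons $z_i,\dots,z_{i'}$ from $q_i$ to $q_{i'}$ with $z_t\in \ol B(q_t,r)$, choose a shortest one. The segment $z_{t-1}z_{t+1}$ meets $\ol B(q_t,r)$, so by minimality it contains $z_t$. Consecutive vertices are at least $r$ apart. Hence the polygon is a local geodesic, and so a segment. It follows that $d(q_i,q_{i'})\ge r(i'-i)$ and $\gamma\neq1$. Passing to a limit, we obtain a line $A_0$ that meets all the balls in order. It is parallel to the axes of $\gamma$.

Suppose an axis bounds a flat half plane. Then the cross section of the parallel set is unbounded, so $A_0$ also bounds a flat half plane. Let $A_t$ be the line at distance $t$ from $A_0$ in it. The function $f(t)=\sup_i d(q_i,A_t)$ is continuous and unbounded, and $f(0)\le r$. Thus $f(t)=r$ for some $t$. This line $A_t$ meets every $\ol B(q_i,r)$, so rigidity gives $f(t)\le(1-\delta)r$, a contradiction.
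\end{proof}

For stabilizers of walls and for reducible manifolds we use the following theorem.

\begin{Th}[\cite{Br}]\label{linear}
For each $d$ there is $N(d)$ with the following property. If a finite set $S\subset GL_d(\mathbb C)$ generates a group that is not virtually solvable, then two words in $S$ of length at most $N(d)$ generate a free group of rank two.
\end{Th}

\section{Elementary Subgroups}\label{elem}

A subgroup of $\Gamma$ is \emph{elementary} if it is cyclic (possibly trivial) or has a finite orbit in $\cM$. Since $\Gamma$ is torsion free, a subgroup that contains an elementary subgroup of finite index is itself elementary.

\begin{Le}\label{five}
\emph{(i)} Abelian subgroups of $\Gamma$ are elementary.\newline
\emph{(ii)} A noncyclic elementary subgroup has an orbit in $\cM$ with at most two elements.\newline
\emph{(iii)} If $\langle S\rangle$ is nonelementary, then some subset of $S$ with at most five elements generates a nonelementary group.
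\end{Le}

\begin{proof}
For $g\ne1$, let $P(g)$ be the parallel set of an axis of $g$. It is a line, a $2$-flat, or a $3$-dimensional member of $\cM$. Let $\cA(g)$ be the set of $V\in\cM$ preserved by a nontrivial power of $g$. Such a $V$ contains a line parallel to the axes of $g$, and therefore shares a $2$-flat with $P(g)$. By Theorem \ref{schroeder}, either $\cA(g)$ has at most two elements, or $P(g)$ is a wall and every element of $\cA(g)$ is equal or adjacent to it.

Let $S\subset\Gamma$ and $1\ne g\in S$. Suppose first that $S$ preserves $P(g)$. If $P(g)$ is a line, then $\langle S\rangle$ is cyclic. Otherwise $\langle S\rangle$ preserves the set of members containing $P(g)$, which has one or two elements. This proves (i), and it proves (ii) and (iii) for $\langle S\rangle$ in this case.

Now suppose $sP(g)\ne P(g)$ for some $s\in S$. Then $\langle g,s\rangle$ is not cyclic. By the first paragraph and Proposition \ref{girth}, the set $C=\cA(g)\cap\cA(sgs^{-1})$ has at most two elements. Every finite orbit of a group containing $g$ and $s$ lies in $C$, which proves (ii). If $\langle S\rangle$ is nonelementary, then each of the at most three nonempty subsets of $C$ is moved by some element of $S$. These elements together with $g$ and $s$ generate a nonelementary group.
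\end{proof}

\section{Walls in Asymptotic Cones}\label{cones}

Throughout this section $X_\infty$ is an asymptotic cone of $X$ with scale $L$, and we follow the conventions of Section \ref{conv}. A nonempty limit $W_\infty$ of walls is the product of an $\R$-tree with $\R$. We again call its $\R$-factors fibers.

\subsection{Incidence Graph}\label{inci}

\begin{Le}\label{corners}
Let $W_1,W_2,\dots$ be an edge path in $G$ without backtracking, and set $F_i=W_i\cap W_{i+1}$.\newline
\emph{(i)} $(F_1)_\infty\cap(F_2)_\infty$ is empty or a fiber of $(W_2)_\infty$.\newline
\emph{(ii)} $(F_1)_\infty\cap(F_2)_\infty\cap (F_3)_\infty$ contains at most one point.\newline
\emph{(iii)} No nontrivial element of $\Gamma$ preserves each of $W_1,W_2,W_3,W_4$.
\end{Le}

\begin{proof}
Write $F_1=c\times\R$ and $F_2=c'\times\R$ in $W_2=Q\times\R$. If $c_\infty$ and $c'_\infty$ shared two points, then by hyperbolicity $c$ and $c'$ would stay uniformly close along arbitrarily long segments. This contradicts Lemma \ref{constants}(ii), and (i) follows. The intersection in (ii), if nonempty, is that of two lines of the plane $(F_2)_\infty$ making an angle at least $\alpha_0$. An element as in (iii) would have parallel axes in $F_1$, $F_2$ and $F_3$, contradicting (ii) for constant sequences.
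\end{proof}

Normalizing the functions $\max\{0,\rho-d(\cdot,W)\}$ gives a partition of unity on $\cN$. At most two of them are nonzero at any point, and then the two walls are adjacent. So they define a continuous map $\psi:\cN\to G$ with the following properties:
\begin{itemize}
\item the preimage of the open star of $W$ is $N(W)$;
\item the preimage of the open edge $WW'$ is $N(W)\cap N(W')$, and it lies within distance $1$ of the corner $W\cap W'$;
\item a point mapped to the vertex $W$ lies in $N(W')$ only for $W'=W$.
\end{itemize}
Let $T$ be the universal cover of a component of $G$. A map of a disc into $\cN$, followed by $\psi$, lifts to such a tree $T$. This is how we deal with cycles of walls.

Let $\tau\subset\cN$ be a compact segment. By convexity each $N(W)$ meets $\tau$ in an interval. An \emph{itinerary} of $\tau$ is a minimal family $W_1,\dots,W_m$ such that the intervals $\tau\cap N(W_i)$ cover $\tau$, numbered in the order of these intervals. The walls $W_i$ are distinct, and consecutive intervals overlap. Hence any lift of $\psi|_\tau$ maps $\tau\cap N(W_i)$ into the open star of a vertex $\widetilde W_i$ over $W_i$, where $\widetilde W_1,\dots,\widetilde W_m$ is a geodesic edge path in $T$.

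\subsection{Almost Parallel Segments}

\begin{Le}\label{near}
Let $\tau$ be segments that lie within $o(1)$ of $|\cM|$ and whose lengths do not tend to zero. Then either $\tau\subset\cN$, or $\tau$ lies within $o(1)$ of a single flat member.
\end{Le}

\begin{proof}
If $\tau\not\subset\cN$, then by connectedness $\tau$ lies within $o(1)$ of the union of the flat members. Fix $a>0$ smaller than the length of $\tau$. After translation by $\Gamma$, subsegments of length $a$ converge to a segment of $X$ covered by finitely many flat members. One of them contains a nondegenerate piece of this segment, and hence all of it. So every subsegment of $\tau$ of length $a$ is within $o(1)$ of one flat member. Subsegments that overlap in length at least $a/2$ give the same member, because distinct flat members share at most a point.
\end{proof}

\begin{Le}\label{perp}
Let $\sigma$ be segments converging to a nondegenerate compact segment $\sigma_\infty$, and let $A$ be lines such that $d(\cdot,A_\infty)$ is finite and constant on $\sigma_\infty$. Let $x\in\sigma$ converge to an interior point of $\sigma_\infty$. Then either $d(x,A)=o(1)$, or the perpendicular from $x$ to $A$ lies within $o(1)$ of $|\cM|$.
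\end{Le}

\begin{proof}
For $y\in\sigma$ let $\beta_y$ be the perpendicular from $y$ to $A$. Choose a subsegment $\sigma'\subset\sigma$ centered at $x$ whose limit is nondegenerate and lies in the interior of $\sigma_\infty$. The convex function $d(\cdot,A)$ varies by $o(L)$ on $\sigma$, so its slope on $\sigma'$ is $o(1)$. Thus each nondegenerate $\beta_y$ with $y\in\sigma'$ meets $\sigma$ at an angle within $\epsilon$ of $\pi/2$, where $\epsilon=o(1)$.

Assume that $d(x,A)$ does not tend to zero, and let $z\in\beta_x$. In the cone, the perpendiculars from distinct points of $\sigma_\infty$ are disjoint. By continuity there is $y\in\sigma'$ with $d(z,\beta_y)=1$. Consider the convex function $f=d(\cdot,\beta_y)$ on $\beta_x$, oriented from its foot towards $x$.

At the foot, $f$ vanishes if the two feet agree, and has derivative zero otherwise. So $f$ is nondecreasing. To estimate the derivative at $x$, let $q$ be the point of $\beta_y$ nearest to $x$. If $q\ne y$, the triangle $xyq$ has angle at least $\pi/2$ at $q$ and at least $\pi/2-\epsilon$ at $y$. In all cases, therefore, $\angle_x(q,y)\le\epsilon$. It follows that $xq$ meets $\beta_x$ at an angle within $2\epsilon$ of $\pi/2$. Hence the slope of $f$ lies in $[0,2\epsilon]$ along all of $\beta_x$.

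Translate $z$ into a compact set and pass to the limit in $X$. The limit of $z$ lies on a nondegenerate segment at constant distance $1$ from a closed convex set. It therefore lies in a nondegenerate flat rectangle, and so in $|\cM|$.
\end{proof}

\subsection{Flat Strips and Shared Segments}

\begin{Prop}\label{strip}
Let $\sigma_\infty$ be a side of a nondegenerate flat rectangle in $X_\infty$. Then a nondegenerate subsegment of $\sigma_\infty$ lies in $V_\infty$ for some sequence $V$ in $\cM$.
\end{Prop}

\begin{proof}
Approximate $\sigma_\infty$ by segments $\sigma$. Approximate the opposite side by segments and extend these to lines $A$. Then $d(\cdot,A_\infty)$ is a positive constant on $\sigma_\infty$. Let $\tau$ be the middle third of $\sigma$. By Lemma \ref{perp}, the disc formed by the perpendiculars from $\tau$ to $A$ lies within $o(1)$ of $|\cM|$. If $\tau$ is within $o(1)$ of a flat member we are done. Otherwise, by Lemma \ref{near} and connectedness, the disc lies in $\cN$.

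Let $\tau'$ be the path made of the two extreme perpendiculars and the segment between their feet. It has length $O(L)$ and is homotopic to $\tau$ in $\cN$ relative to its endpoints. Let $W_1,\dots,W_m$ be an itinerary of $\tau$, and choose $a_i\in\tau\cap N(W_i)\cap N(W_{i+1})$. The lift of $\psi|_{\tau'}$ to $T$ meets the open edges $\widetilde W_i\widetilde W_{i+1}$ in order. So there are points $a_i'\in N(W_i)\cap N(W_{i+1})$ that occur in order along $\tau'$.

Suppose the number of $a_i$ in the middle half of $\tau$ tends to infinity. Then for some three consecutive ones, both $\{a_i,a_{i+1},a_{i+2}\}$ and $\{a'_i,a'_{i+1},a'_{i+2}\}$ have diameter $o(L)$. The first set converges to an interior point of $\tau_\infty$, and the second to a point on the other three sides of the rectangle over $\tau_\infty$. These two points are distinct, and both lie in the limits of three consecutive corners. This contradicts Lemma \ref{corners}(ii).

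Thus the points $a_i$ cut the middle half of $\tau$ into boundedly many pieces. Each piece lies in one $N(W_i)$, and one of them has a nondegenerate limit.
\end{proof}

Call a nondegenerate compact segment of $X_\infty$ \emph{shared} if it lies in $V_\infty\cap V'_\infty$ for two sequences $V\ne V'$ in $\cM$.

\begin{Prop}\label{shared}
Let $J\subset V_\infty\cap V'_\infty$ be a shared segment, with $V\neq V'$. Then $V$ and $V'$ are walls, and one of the following holds:\newline
\emph{(i)} $V$ and $V'$ are adjacent, and $J\subset(V\cap V')_\infty$;\newline
\emph{(ii)} $V$ and $V'$ are both adjacent to a wall $W$, and $J$ lies in $(V\cap W)_\infty\cap(W\cap V')_\infty$, which is a fiber of $W_\infty$.
\end{Prop}

\begin{proof}
Choose segments $\sigma\subset V$ converging to $J$, and lines $A\subset V'$ with $J\subset A_\infty$. Let $\tau\subset\sigma$ converge to a nondegenerate segment in the interior of $J$.

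Suppose $V$ is a flat member. It meets the other members in a discrete set. By Theorem \ref{schroeder}(ii), within bounded distance of each endpoint of $\tau$ there is a point $x\in\sigma$ whose distance from the other members is bounded below. By Lemmas \ref{perp} and \ref{near}, the perpendicular from $x$ to $A$ lies within $o(1)$ of a flat member, which can only be $V$. Its foot is then within distance $1$ of $V\cap V'$, by Lemma \ref{constants}(iii). But $V\cap V'$ is a single point, while the two feet obtained in this way converge to the two ends of $\tau_\infty$. This is a contradiction. So $V$ is a wall, and by symmetry so is $V'$.

A perpendicular from $\tau$ to $A$ either has length less than $\rho$, and then lies in $N(V)$, or lies within $o(1)$ of $|\cM|$. So the disc formed by these perpendiculars lies in $\cN$. Lift it to $T$. The segment $\tau$ goes into the open star of a vertex $\widetilde V$ over $V$, and the path of feet goes into the open star of a vertex $\widetilde V'$ over $V'$. Hence each perpendicular meets every open edge of the geodesic from $\widetilde V$ to $\widetilde V'$.

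The perpendiculars have length $o(L)$, so $\tau_\infty$ lies in the limits of all the corresponding corners. By Lemma \ref{corners}, this geodesic has one or two edges, and (i) or (ii) holds for $\tau_\infty$. By Proposition \ref{girth}, the case and the wall $W$ depend only on $V$ and $V'$. Letting $\tau_\infty$ exhaust the interior of $J$ completes the proof.
\end{proof}

\begin{Cor}\label{nobranch}
Two shared segments that have a nondegenerate subsegment in common lie on a common line.
\end{Cor}

\begin{proof}
By Proposition \ref{shared}, a segment shared by $V$ and $V'$ extends to a line $A(V,V')$ that lies in the limit of a corner of $V$ and in the limit of a corner of $V'$. By Lemma \ref{corners}(i), two lines that lie in limits of corners of the same wall and have a nondegenerate segment in common are equal.

Let the given segments be shared by $V_1,V_2$ and by $V_3,V_4$. If $V_1=V_3$, we get $A(V_1,V_2)=A(V_3,V_4)$ at once. Otherwise the common subsegment is shared by $V_1,V_3$, and both lines equal $A(V_1,V_3)$.
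\end{proof}

\begin{Cor}\label{label}
If a nondegenerate segment $J$ lies in the limits of three distinct sequences in $\cM$, then there is a unique sequence of walls $W$ such that $J$ lies in a fiber of $W_\infty$.
\end{Cor}

\begin{proof}
The three sequences consist of walls, and two of them are not adjacent by Proposition \ref{girth}. So $W$ exists by Proposition \ref{shared}(ii). If there were two such walls, then by Proposition \ref{shared} the segment $J$ would lie in the limit of a corner and be parallel to the fibers of both its walls. This contradicts Lemma \ref{constants}(i).
\end{proof}

\section{Subgroups That Almost Fix a Long Segment}\label{marg}

For a finite set $S\subset\Gamma$ and $x\in X$, put $D_S(x)=\max_{s\in S}d(x,sx)$.

\begin{Th}\label{margulis}
There is $\epsilon_0>0$ with the following property. If $x\ne y$ and $D_S(x),D_S(y)\le\epsilon_0\,d(x,y)$, then $\langle S\rangle$ is elementary.
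\end{Th}

\begin{proof}
Take a sequence of counterexamples with $\epsilon_0\to0$. By Lemma \ref{five}(iii) we may assume that the groups $H=\langle S\rangle$ are images of the free group $\Phi$ of rank five, with $S$ the image of the basis. The displacements of nontrivial elements of $\Gamma$ are bounded below, so $L=d(x,y)\to\infty$. Let $\sigma=xy$ and let $A$ be the line containing it. Then $\Phi$ acts on the cone with base point $x$ and scale $L$, and it fixes $\sigma_\infty$ pointwise. Let $\tau_0$ be the middle third of $\sigma$. We show that $H$ is elementary for almost all indices.

\medskip
\noindent\emph{Case 1. A nondegenerate segment $J\subset\sigma_\infty$ lies in some $V_\infty$.}
The set of sequences $V$ with $J\subset V_\infty$, taken modulo the ultrafilter, is $\Phi$-invariant. Either it has at most two elements, or Corollary \ref{label} gives a $\Phi$-invariant sequence of walls. In both cases $H$ has a finite orbit in $\cM$.

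\medskip
\noindent\emph{Case 2. There are points $z\in\tau_0$ such that $d(z,|\cM|)$ does not tend to zero.}
For $\gamma\in\Phi$, Lemma \ref{perp} applied to $\sigma$ and $\gamma^{-1}A$ gives $d(\gamma z,A)=o(1)$. Identify $A$ with $\R$ so that $z=0$ and $y>0$, and let $t(\gamma)=o(L)$ be the projection of $\gamma z$ to $A$. For $\gamma,\gamma'\in\Phi$ we have
\[
|t(\gamma\gamma')-t(\gamma)|=|t(\gamma')|+o(1)
\]
and
\[
d(\gamma\gamma'z,\gamma y)-d(\gamma z,\gamma y)=-t(\gamma')+o(1).
\]
Since $d(y,\gamma y)=o(L)$, the function $d(\cdot,\gamma y)$ has slope $-1+o(1)$ on $A$ between $t(\gamma)$ and $t(\gamma\gamma')$. So the second equation determines the sign in the first, and
\[
t(\gamma\gamma')=t(\gamma)+t(\gamma')+o(1).
\]
The commutators of the generators therefore move $z$ by $o(1)$, and so they are trivial in $\Gamma$. Thus $H$ is abelian, and hence elementary.

\medskip
\noindent\emph{Case 3. Neither Case 1 nor Case 2 occurs.}
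Then $\tau_0$ lies within $o(1)$ of $|\cM|$, and $\tau_0\subset\cN$ by Lemma \ref{near}. Let $W_1,\dots,W_m$ be an itinerary of $\tau_0$. Since Case 1 fails, any limit of walls meets $\sigma_\infty$ in at most one point. In particular, all the intervals $\tau_0\cap N(W_i)$ have length $o(L)$. Call a sequence of indices $i$ \emph{central} if these intervals converge to the midpoint of $\sigma_\infty$. Central sequences exist, and if $i$ is central then so is $i+1$.

We claim that each $\gamma\in\Phi$ permutes the walls with central index and preserves their order. Let $\tau$ be the middle third of $\tau_0$. By Lemma \ref{perp}, all perpendiculars from $\tau$ to $\gamma A$ lie within $o(1)$ of $|\cM|$, and hence in $\cN$. So $\tau$ is homotopic in $\cN$, relative to its endpoints, to a path $\tau'$ made of two perpendiculars of length $o(L)$ and a positively oriented subsegment of $\gamma\tau_0$.

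For central $i$, the vertex $\widetilde W_i$ separates the lifts of the endpoints of $\tau$. Let $p_i$ be the first point of $\tau'$ that lifts to this vertex. The points $p_i$ occur along $\tau'$ in the order of their indices. The limit of $p_i$ lies in $\sigma_\infty\cap (W_i)_\infty$, so it is the midpoint of $\sigma_\infty$. In particular $p_i\in\gamma\tau_0$.

Now $\gamma^{-1}W_i$ is the only wall whose neighborhood contains the point $\gamma^{-1}p_i\in\tau_0$. It must therefore belong to the itinerary, and its index is central. The walls $\gamma^{-1}W_i$ are ordered in the itinerary as the points $\gamma^{-1}p_i$ are ordered on $\tau_0$. Applying this to $\gamma^{-1}$ as well proves the claim.

If $i<i'$ are central, then $\gamma$ maps the indices between them bijectively onto the indices between their images. Thus $\gamma W_i=W_{i+\kappa(\gamma)}$ for all central $i$, where $\kappa(\gamma)$ is a sequence of integers independent of $i$. The map $\kappa$ is additive. So the commutators of the generators preserve four consecutive walls of the itinerary, and by Lemma \ref{corners}(iii) they are trivial. Again $H$ is abelian.
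\end{proof}

\section{Short Free Subgroups}\label{proofs}

\begin{Th}\label{short}
Let $M=X/\Gamma$ be a closed real analytic $4$-manifold of nonpositive sectional curvature and rank one. There is an integer $N$ such that, whenever $S\subset\Gamma$ generates a nonelementary group, two words in $S$ of length at most $N$ generate a free group of rank two all of whose nontrivial elements have rank one.
\end{Th}

The proof occupies Sections \ref{limit}--\ref{finish}. Suppose the theorem is false. For each $n$, choose a set $S_n$ that generates a nonelementary group and has no such pair of words of length at most $n$. By Lemma \ref{five}(iii), we may assume that $S_n$ is the image of the basis under a homomorphism $\varphi_n:\Phi\to\Gamma$, where $\Phi$ is free of rank five.

\subsection{The Limit Action}\label{limit}

Choose $o_n\in X$ with $\lambda_n:=D_{S_n}(o_n)\le2\inf D_{S_n}$. The numbers $\lambda_n$ are bounded away from zero. Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$, and let $(Y,o)$ be the ultralimit of $(X,d/\lambda_n,o_n)$. It is a rescaled copy of $X$ or an asymptotic cone of $X$, so it has finite telescopic dimension. The group $\Phi$ acts on $Y$ without a global fixed point, and each basis element moves $o$ by at most $1$.

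Let $\mu$ be the uniform measure on the ten basis elements and inverses. Let $w_k$ be the associated random walk, and $\ell$ its drift on $Y$.

\begin{Le}\label{drift}
The drift $\ell$ is positive.
\end{Le}

\begin{proof}
Otherwise Theorem \ref{izeki} applies. Suppose $\Phi$ fixes a point of $\partial_\infty Y$. Then the displacements of the generators are bounded along a ray to that point. Approximating two distant points of the ray and applying Theorem \ref{margulis}, we find that $\varphi_n(\Phi)$ is elementary for $\omega$-almost all $n$. This is a contradiction.

So $\Phi$ preserves a flat $E$ of positive dimension. Let $U\subset\Phi$ be the set of elements whose linear part on $E$ is within $\epsilon_0/2$ of the identity in operator norm. By compactness of the orthogonal group, $\langle U\rangle$ has finite index in $\Phi$. It is therefore generated by a finite set $U_0\subset U$. Fix $x\in E$ and take $y\in E$ far enough away. Then every element of $U_0$ moves $x$ and $y$ by less than $\epsilon_0\,d(x,y)$. By Theorem \ref{margulis}, $\varphi_n(\langle U\rangle)$ is elementary for $\omega$-almost all $n$. Then so is $\varphi_n(\Phi)$, again a contradiction.
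\end{proof}

We now rescale a second time. On pairs $(k,n)$ use the ultrafilter given by ``for $\omega$-almost all $k$, for $\omega$-almost all $n$''. Let $X_\infty$ be the cone with base points $o_n$ and scales
\[
L=L_{k,n}=k\ell\lambda_n .
\]
A sequence $g=g(k)$ of words of length $O(k)$ determines a point $go\in X_\infty$, the limit of $\varphi_n(g(k))o_n$. Its distance from the base point is $\wlim d_Y(o,g(k)o)/(k\ell)$. From now on, limits of probabilities are taken in $k$ along $\omega$.

We shall choose words by the following \emph{selection principle}. For each $k$, let $E_{1,k},E_{2,k},\dots$ be events in a probability space, and assume
\[
\sum_i\wlim\bigl(1-\Prob(E_{i,k})\bigr)<1 .
\]
Then we can select one outcome for each $k$ so that, for every $i$, it belongs to $E_{i,k}$ for $\omega$-almost all $k$. Indeed, it suffices to select an outcome that satisfies the longest possible initial run of the first $k$ events.

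Suppose $g(k)$ is a random word with the law of $w_{m(k)}$, where $m(k)/k\to t$. Then $d_Y(o,g(k)o)/(k\ell)\to t$ in probability. So in any selection we may also require, for countably many such words, that $d(o,go)=t$ in $X_\infty$. We then say that these words have their \emph{expected length}.

\subsection{Rigid Pairs}

Set $r=L/10$. For a given $k$, call a pair $(u,v)$ of elements of $\Phi$ \emph{$\delta$-rigid} if the triple $(\varphi_n(u)o_n,\,o_n,\,\varphi_n(v)o_n)$ is $(r,\delta)$-rigid for $\omega$-almost all $n$.

\begin{Le}\label{rare}
Let $u,v$ be independent copies of $w_k$. For every $\delta\in(0,1)$, the probability that $(u,v)$ is $\delta$-rigid tends to zero.
\end{Le}

\begin{proof}
Suppose not, and take four independent copies $u_1,v_1,u_2,v_2$ of $w_k$. We can select them so that $(u_1,v_1)$ and $(u_2,v_2)$ are $\delta$-rigid. We can also require that $g$, $g^{-1}g'$ and $g'g^{-1}$ have their expected lengths $1$, $2$ and $2$, for any two $g,g'$ of the four words. We omit $\varphi_n$ and write $o$ for $o_n$. Put
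\[
a=u_1^{-1}v_1,\qquad b=u_2^{-1}v_2 .
\]
To the letters $t=a,a^{-1},b,b^{-1}$ assign the points $m(t)=u_1^{-1}o,\ v_1^{-1}o,\ u_2^{-1}o,\ v_2^{-1}o$, respectively. Then each triple $(o,m(t),to)$ is $(r,\delta)$-rigid, and $t^{-1}m(t)=m(t^{-1})$.

Let $t'tt''$ be a reduced word in these letters, and consider the five points
\[
m(t'^{-1}),\quad o,\quad m(t),\quad to,\quad t\,m(t'').
\]
In $X_\infty$, consecutive points are at distance $1$, and points two steps apart are at distance $2$. Hence the five points lie in this order on a segment.

Put $r'=(1-\delta/2)r$. By convexity, any segment joining the closed $r'$-balls about the first and last points passes within $r'+o(L)\le r$ of both $o$ and $to$. It then passes within $(1-\delta)r\le(1-\delta/2)r'$ of $m(t)$. Thus the triple
\[
\bigl(m(t'^{-1}),\ m(t),\ t\,m(t'')\bigr)
\]
is $(r',\delta/2)$-rigid, and its consecutive points are at least $3r'$ apart. There are finitely many words $t'tt''$. So we can fix a pair $(k,n)$ with $n\ge 2k$ for which this holds for all of them.

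Let $\gamma=t_1\cdots t_p$ be a nonempty cyclically reduced word in $a$ and $b$. Set $q_i=t_1\cdots t_{i-1}m(t_i)$ for $1\le i\le p$, and extend by $q_{i+p}=\gamma q_i$. Every triple $(q_{i-1},q_i,q_{i+1})$ is a translate of one of the triples above. By Lemma \ref{rigid}, $\gamma$ is a nontrivial rank one element of $\Gamma$. Therefore $a$ and $b$ freely generate a group whose nontrivial elements all have rank one. They have length at most $2k\le n$, which contradicts the choice of $S_n$.
\end{proof}

\subsection{Random Words Near Higher Rank Submanifolds}

Let $\cM^*$ be the set of sequences $(V_n)$ in $\cM$ modulo $\omega$. The group $\Phi$ acts on it. For $g\in\Phi$ and $V\in\cM^*$ set
\[
|g,V|=\wlim\frac{d(\varphi_n(g)o_n,V_n)}{\lambda_n}\in[0,\infty],
\]
where the limit is taken in $n$. Say that $g$ is \emph{$R$-close} to $V$ if $|1,V|\le R$ and $|g,V|\le R$.

\begin{Le}\label{close}
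There are $c,c_0>0$ and numbers $R=R_k$, with $R\to\infty$ and $R/k\to0$, for which the following holds. If $h=\lfloor ck\rfloor$ and $u,v$ are independent copies of $w_h$, then
\[
\wlim\Prob\bigl(u\text{ and }v\text{ are $R$-close to a common }V\in\cM^*\bigr)\ge c_0 .
\]
\end{Le}

\begin{proof}
For $c,\epsilon>0$, let $p(c,\epsilon)$ be the limit of the probability that $w_{2\lfloor ck\rfloor}$ is $\epsilon k$-close to some $V$. We claim that $\inf_\epsilon p(c,\epsilon)>0$ for some $c$.

Suppose not. Enumerate the nondegenerate intervals $[t_i,t_i+2c_i]\subset[0,2]$ with rational endpoints, for $i\geq 1$, and choose $\epsilon_i$ with $p(c_i,\epsilon_i)<2^{-i-1}$. By stationarity of the increments, Lemma \ref{rare} and the selection principle, we can select paths $w_0,\dots,w_{2k}$ with the following properties:
\begin{enumerate}
\item[(a)] for all rational $t<t'$ in $[0,2]$, the word $w_{\lfloor tk\rfloor}^{-1}w_{\lfloor t'k\rfloor}$ has its expected length;
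\item[(b)] for each rational $\delta\in(0,1)$ and almost all $k$, the pair $(w_k^{-1},w_k^{-1}w_{2k})$ is not $\delta$-rigid;
\item[(c)] for each $i$ and almost all $k$, no $V$ satisfies $|w_j,V|\le\epsilon_ik$ for both $j=\lfloor t_ik\rfloor$ and $j=\lfloor t_ik\rfloor+2\lfloor c_ik\rfloor$.
\end{enumerate}
By (a), the paths converge to a unit speed segment $\sigma_\infty:[0,2]\to X_\infty$. For each $(k,n)$, consider the segments that join the closed $r$-balls about the two ends of the path, and choose one that is farthest from $\varphi_n(w_k)o_n$. Let $\sigma'_\infty$ be their limit.

The convex function $d(\cdot,\sigma'_\infty)$ is at most $1/10$ at the ends of $\sigma_\infty$. By (b), it is at least $1/10$ at the midpoint. So it is constant, and $\sigma_\infty$ is a side of a nondegenerate flat rectangle. Proposition \ref{strip} now contradicts (c). This proves the claim.

Fix such a $c$, and let $c_0=\inf_\epsilon p(c,\epsilon)$. By the $CAT(0)$ inequality, the distance in $Y$ from $w_ho$ to the segment between $o$ and $w_{2h}o$ is $o(k)$ in probability. Translate by $w_h^{-1}$, and use the symmetry of $\mu$ and the convexity of the members of $\cM$. For each $\epsilon>0$, we find that $u$ and $v$ are $2\epsilon k$-close to a common $V$ with limiting probability at least $c_0$. Letting $\epsilon$ tend to zero slowly enough gives $R$.
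\end{proof}

\begin{Le}\label{unique}
The probability $\eta_k$ that $w_h$ is $2R$-close to two distinct elements of $\cM^*$ tends to zero.
\end{Le}

\begin{proof}
Suppose $\wlim\eta_k>0$. Let $g,g',g''$ be independent, where $g$ has the law of $w_{\lfloor h/2\rfloor}$ and $g',g''$ have the law of $w_{h-\lfloor h/2\rfloor}$. By the Cauchy--Schwarz inequality, $gg'$ and $gg''$ both have the stated property with probability at least $\eta_k^2$. Select them so that this holds and so that $g$, $g'$, $g''$, $gg'$, $gg''$ and $g'^{-1}g''$ have their expected lengths.

In $X_\infty$, the segments from $o$ to $gg'o$ and from $o$ to $gg''o$ are then shared, since $R/k\to0$. Both have length $c$ and midpoint $go$. By Corollary \ref{nobranch} they lie on a common line, so $gg'o=gg''o$. But these two points are at distance $c$.
\end{proof}

\subsection{Proof of Theorem \ref{short}}\label{finish}

For each $k$, define $f:\cM^*\to[0,1]$ by
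\[
f(V)=\mathbb E\,\max\Bigl\{0,\ 1-\frac{\max\{|1,V|,\,|w_h,V|\}}{2R}\Bigr\}.
\]
We need three properties of $f$.

First, let $p(V)$ be the probability that $V$ is the only element to which $w_h$ is $R$-close. Then $\sum_V p(V)\le1$, while $\sum_V p(V)^2\ge c_0-o(1)$ by Lemmas \ref{close} and \ref{unique}. So $p(V)\geq c_0/2$ for some $V$. Since $f\ge p/2$, for almost all $k$ we have
\begin{equation}\label{f1}
\sup f\ge c_0/4 .
\end{equation}
Second, for any $q$ distinct elements $V_1,\dots,V_q$,
\begin{equation}\label{f2}
f(V_1)+\dots+f(V_q)\le1+q\eta_k .
\end{equation}
Third, the average $\sum_s\mu(s)f(s^{-1}V)$ is obtained from the definition of $f(V)$ by replacing the pair $(1,w_h)$ with $(w_1,w_{h+1})$. Each step of the walk has length at most $1$ in $Y$, so
\begin{equation}\label{f3}
\Bigl|f(V)-\sum_s\mu(s)f(s^{-1}V)\Bigr|\le\frac1R .
\end{equation}

Put $e=\sup f-f\ge0$, and choose $V$ with $e(V)\le1/R$. By \eqref{f3}, we have $e(sV')\le10\,(e(V')+1/R)$ for each of the ten letters $s$ and each $V'$. By induction, $e(gV)\le20^q/R$ for every word $g$ of length at most $q$.

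Fix an integer $q>16/c_0$. Then fix $k$ such that \eqref{f1} holds, $20^q/R<c_0/8$ and $q\eta_k<1$. If the orbit $\Phi V$ were infinite, the words of length at most $q$ would give at least $q$ distinct translates of $V$. We would have $f\ge c_0/8$ on each of them, contradicting \eqref{f2}.

So $\Phi V$ is finite. Since $\Phi$ is finitely generated, $\varphi_n(\Phi)$ has a finite orbit in $\cM$ for $\omega$-almost all $n$. This contradicts the assumption that $\langle S_n\rangle$ is nonelementary, and Theorem \ref{short} is proved. \qed

\subsection{The Uniform Tits Alternative}\label{last}

We now drop the assumption that $M$ has rank one.

\begin{Th}\label{uniform}
Let $M=X/\Gamma$ be a closed real analytic $4$-manifold of nonpositive sectional curvature. There is an integer $N$ such that for every $S\subset\Gamma$, either $\langle S\rangle$ is virtually abelian or two words in $S$ of length at most $N$ generate a free group of rank two.
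\end{Th}

\begin{proof}
Virtually solvable subgroups of $\Gamma$ are virtually abelian, and ascending chains of virtually abelian subgroups terminate (\cite[II.7.8 and II.7.5]{BH}). So we may assume that $S$ is finite and that $H=\langle S\rangle$ is not virtually solvable.

We use two theorems of P. Eberlein (\cite{E1}, \cite{E2}) on a closed nonpositively curved manifold with universal cover $\R^k\times X'$, where $X'$ has no Euclidean factor. First, its fundamental group is virtually $\Z^k\times\Gamma'$, with $\Gamma'$ acting freely, properly and cocompactly on $X'$. Second, if $X'$ is a product of two surfaces, then either $\Gamma'$ is virtually a product of two surface groups or $X'$ is a symmetric space.

Suppose $M$ does not have rank one. There is no irreducible symmetric space of noncompact type and higher rank in dimension four. So $X$ is reducible by the rank rigidity theorem (\cite{B}). Thus $X'$ is a point, a surface, a product of two surfaces, or a $3$-manifold. In the first three cases $\Gamma'$ is linear by the preceding paragraph. In the last case it is linear because fundamental groups of closed nonpositively curved $3$-manifolds are linear; this follows from work of Agol, Wise, Przytycki--Wise and Liu (see \cite{AFW}). Hence $\Gamma$ is linear over $\mathbb C$, and Theorem \ref{linear} applies.

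Suppose $M$ has rank one. If $H$ is nonelementary, Theorem \ref{short} applies. Otherwise, by Lemma \ref{five}(ii), a subgroup $H_0$ of index at most two preserves some $V\in\cM$. It is generated by words in $S$ of length at most three. By Bieberbach's theorem $V$ is not flat, so it is a wall. Its stabilizer is virtually the product of $\Z$ and a surface group, and is therefore linear. There are finitely many such stabilizers up to conjugacy, so the degree is bounded in terms of $M$. Theorem \ref{linear}, applied to $H_0$, completes the proof.
\end{proof}

\end{document}
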